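# Diagnostics of Synchronization by a Frequency-Swept Force in the Presence of Leakage through an Unknown Causal Filter

Claude

*Autonomous unpublished manuscript*

**Abstract**—A method is proposed for recovering the phase of a driven self-oscillator from a single record into which the linearly frequency-modulated force leaks through an unknown stable causal linear filter. The method requires a nearly constant oscillation amplitude, uses no equation for the phase, and reduces to a convex problem. It is proved that the separation is exact for a noise-free semi-infinite record. For a finite noisy record, the error inside the synchronization region is bounded, up to a logarithm, by an explicit power of the noise level, and no method can improve the exponent under the same assumptions. The resulting test gives no false alarms due to leakage. The Adler equation serves as an example, for which the known criterion of a phase change by $\pi$ is shown to fail.

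## INTRODUCTION

A measured rhythm that follows an external force is not necessarily synchronized by this force in the sense of [1]. The force may reach the measuring device along a path that bypasses the self-oscillator. This ambiguity arises when breathing acts on the slow rhythm of blood pressure [2–4]. It also arises in rhythmic stimulation of the brain, where entrainment must be distinguished from a superposition of evoked responses [5].

Koronovskii, Ponomarenko, Prokhorov, and Hramov [2, 3] proposed sweeping the frequency of the force linearly and following the wavelet phase difference on the time scale of the force. A monotonic change by $\pi$ is taken as a sign of synchronization, and a parabolic extremum as a sign of leakage. A univariate variant was developed in [4]. In [2, 3], the leaking signal is an undistorted copy of the force, and no error bounds are obtained. A second criterion, based on harmonics in the amplitude spectrum, was found in [2] to be inconclusive when both effects are present.

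Other approaches have related restrictions. Imaginary coherence and the phase lag index [6, 7] are designed to reject mixing without delay. Comparison of phase lags at different stimulation rates [8] relies on particular response models. Persistence of a rhythm after stimulation [9] can also be produced by a passive resonator. Recent methods of coupling inference [10, 11] start from the oscillators' own signals. We know of no method that provably recovers the phase in the synchronization region when the leakage path has unknown delays and resonances.

Several ideas used below are known. The demodulated response of a causal system to a linear sweep has a one-sided spectrum, a fact that is exploited in acoustics and radar [12, 13]. Constancy of the modulus is used in blind equalization [14]. Poreda [15] showed that a continuous function on a closed curve with constant modulus and negative winding number has zero as its best uniform analytic approximation (see also [16, Ch. IV]). Bounded analytic approximation on an arc was studied in [17].

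These results do not settle our problem. The record is not a closed curve, and the phase difference reverses its rotation during the sweep. The best-approximation operator is discontinuous in the uniform norm [18]. Finally, the optimal stability exponent for analytic continuation from an interval is the angle subtended by this interval divided by $\pi$ [19]. This exponent vanishes on the rest of the time axis, where the synchronization region lies.

In this study, we show that the beats preceding synchronization, together with the constancy of the amplitude, determine the leaking signal inside the synchronization region. We find the optimal stability exponent there and construct a guaranteed test for synchronization. All results are analytical.

## 1. STUDIED MODEL

Let a self-oscillator with output $x(t)$ be driven by a force that, after it has been switched on, has the form

$$u(t)=\cos\psi(t),\qquad \psi(t)=\omega_c t+\varepsilon t^2/2,\qquad \varepsilon>0. \tag{1}$$

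The measured signal is

$$x_\Sigma(t)=x(t)+\int_0^\infty u(t-p)\,h(dp)+\xi(t), \tag{2}$$

where $\xi$ is noise and impulse response $h$ is an unknown measure of finite total variation $\|h\|$. Neither the order nor the memory of the filter is restricted. The model of [2, 3] corresponds to a measure $h$ concentrated at $p=0$.

We select the band of the fundamental frequency with a causal complex filter having an integrable kernel $w$ and demodulate the result:

$$z(t)=e^{i\psi(t)}\,\overline{(w*x_\Sigma)(t)}=X(t)+c(t)+\nu(t). \tag{3}$$

Here, the bar denotes complex conjugation and $X=|X|e^{-i\phi}$ is the contribution of the oscillator. The quantity $\phi=\theta-\psi$ is the difference between oscillator phase $\theta$ and the phase of the force. Since $\psi(t)-\psi(t-p)=\varepsilon pt+\omega_cp-\varepsilon p^2/2$, the substitution $q=\varepsilon p$ brings the leaking signal to the form

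$$c(t)=\tfrac12e^{i\psi}\,\overline{w*h*e^{i\psi}}=\int_0^\infty e^{iqt}g(dq),\qquad \|g\|\le R, \tag{4}$$

where $R$ is any upper bound for $\|w\|_1\|h\|/2$. We denote the class of all integrals (4) by $\mathcal L_R$. This class is convex and is preserved by shifts and dilations of time. Its members are analytic in the upper half-plane of complex time $\zeta=t+iy$, continuous up to the real axis, and bounded by $R$.

Remainder $\nu$ contains the filtered noise and a term not exceeding $\|h\|\sup|w*(u-e^{i\psi}/2)|$. If the force is switched on smoothly at a frequency below the passband, this term is a stop-band residue that can be bounded in advance. We also assign to $\nu$ the deviations of the oscillation amplitude from a constant $A$. On observation interval $I$, we assume that

$$|X|\le A,\qquad |\nu|\le\eta,\qquad \eta\le A\le R. \tag{5}$$

For random noise, the results hold on the event that (5) is satisfied.

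No equation for $\phi$ is assumed. We need only two definitions.

First, a real function $\chi$ is called *$\beta$-regular* on an interval if it coincides there, modulo $2\pi$, with the argument of a function $O(\zeta)$ that is analytic in the upper half-plane, is continuous up to the real axis, and satisfies $e^{-\beta}\le|O|\le e^{\beta}$. A function with Hölder exponent $1/3$ and Hölder constant $K$ on an interval of length 2 is $\beta$-regular with $\beta\le\mathrm{const}\cdot K$. Indeed, after subtraction of a constant, it extends to a compactly supported Hölder function. We may then take $O=\exp[\pi^{-1}\int\chi(p)\,dp/(p-\zeta)]$, since the Cauchy integral is bounded and continuous by Privalov's theorem. Thus, the slowly drifting phase difference of a synchronized oscillator is regular.

Second, we say that $\phi$ *beats with parameters* $(\Omega,M,\beta)$ on an interval if

$$\phi=\phi_0+\chi,\qquad 0<2\Omega\le\dot\phi_0\le M\Omega, \tag{6}$$

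where $\phi_0$ is Lipschitz and $\chi$ is $\beta$-regular. This condition describes the stage at which the frequency of the force is still below the synchronization region. The term $\chi$ allows for phase noise.

## 2. SEPARATING THE LEAKING SIGNAL AND MEASURING SYNCHRONIZATION

Let us introduce the window

$$k(t)=\frac{35}{32s}\left(1-\frac{(t-t_0)^2}{s^2}\right)^3,\qquad |t-t_0|\le s, \tag{7}$$

which vanishes elsewhere and has unit integral, and set $W[f]=\int kf\,dt$. Up to conjugation, $W[z]$ is the coefficient of the filtered record with respect to the chirped wavelet $ke^{i\psi}$, which follows the time scale of the force. The quantity of physical interest is $W[X]$. Its argument, with the sign reversed, is the true phase difference in the window, and

$$\rho=|W[X]|/A \tag{8}$$

is the true synchronization index. This index equals unity for a constant phase difference and is small for a rapid uniform rotation.

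The method consists in subtracting the leaking signal that leaves the smallest peak amplitude:

$$\sup_{t\in I}|z(t)-\hat c(t)|\to\min,\qquad \hat c\in\mathcal L_R. \tag{9}$$

The oscillator signal is then estimated as $\hat X=z-\hat c$. Problem (9) is convex and does not contain $A$. We call $\hat c\in\mathcal L_R$ *admissible* if its residual in (9) is at most $A+2\eta$. The true signal $c$ leaves a residual of at most $A+\eta$, so any solution of (9) accurate to within $\eta$ is admissible.

A guaranteed test is obtained if a number $A_0$ with $A+\eta\le A_0\le A+2\eta$ is known, for example, from observation of the autonomous oscillator. We solve the second convex problem

$$\rho_*=\frac1{A_0}\Big(\inf\big\{|W[z-\hat c]|:\ \hat c\in\mathcal L_R,\ \sup_I|z-\hat c|\le A_0\big\}-\eta\Big) \tag{10}$$

and diagnose synchronization if $\rho_*$ exceeds a chosen threshold. The true signal $c$ takes part in this infimum, and $|W[z-c]|\le A\rho+\eta$. Therefore,

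$$\rho_*\le\rho \tag{11}$$

for any phase dynamics and any leakage in $\mathcal L_R$. In other words, leakage cannot cause a false alarm.

It remains to prove that $\hat X$ is close to $X$ and $\rho_*$ is close to $\rho$. Let $F=c-\hat c\in\mathcal L_{2R}$ be the error of an admissible function. Then $\hat X-X=F+\nu$ and $|X+F|\le A+3\eta$ on $I$. Hence, $|F|\le5A$ on $I$. At the times when $X=Ae^{-i\phi}$, we have $|A+Fe^{i\phi}|\le A+3\eta$, so that

$$\operatorname{Re}(Fe^{i\phi})\le3\eta,\qquad |F|^2\le15A\eta-2A\operatorname{Re}(Fe^{i\phi}). \tag{12}$$

## 3. RESULTS OF THE ANALYSIS OF THE METHOD

### *A. Recovery of the Leaking Signal in the Region of Beats*

In this subsection, $C$ denotes positive constants that depend only on $M$.

Let us first construct an analytic function with a prescribed growing argument. Let $\phi_1$ be Lipschitz on a bounded interval, with $\Omega\le\dot\phi_1\le M\Omega$. We seek a function $\Theta$, analytic in the upper half-plane and continuous up to the real axis, such that $\arg\Theta=\phi_1$ modulo $2\pi$ on this interval and

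$$|\Theta|\le C\quad(y\ge0),\qquad |\Theta|\ge1/C\quad(0\le y\le1/\Omega). \tag{13}$$

We use the standard device of replacing pieces of a measure by their centroids (compare [20, 21]).

Choose the time unit so that $\Omega=1$, and continue $\phi_1$ with unit slope until its total increment is a multiple of $2\pi$. Divide the interval into parts on each of which $\phi_1$ increases by $2\pi$. Their lengths lie between $2\pi/M$ and $2\pi$. Let $\mu_l$ be the probability measure $d\phi_1/2\pi$ on the $l$th part, let $t_l$ be its centroid, and set

$$\Theta_l(\zeta)=\big[(\zeta-t_l)^2+4\big]\exp\Big(-2\int\ln(\zeta-p)\,\mu_l(dp)\Big). \tag{14}$$

On the real axis, $\arg\Theta_l(t)=-2\pi\mu_l((t,\infty))$. Consequently, the product of all $\Theta_l$, multiplied by a suitable unimodular constant, has argument $\phi_1$. We take this product as $\Theta$.

If $|\zeta-t_l|\ge4\pi$, we expand the logarithm in powers of $(p-t_l)/(\zeta-t_l)$. The linear term has zero integral, and hence $|\ln|\Theta_l||\le C|\zeta-t_l|^{-2}$. If $|\zeta-t_l|\le4\pi$ and $0\le y\le1$, then $|\ln|\Theta_l||\le C$, because the density of $\mu_l$ is at most $M/2\pi$ and the zeros $t_l\pm2i$ are at a distance of at least 1.

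A unit interval contains at most $C$ points $t_l$, so summation over $l$ gives $|\ln|\Theta||\le C$ in the strip $0\le y\le1$. The function $\Theta$ is continuous in the closed half-plane, and $|\Theta|\to1$ at infinity. The maximum principle completes the proof of (13).

Now let $\phi$ beat with parameters $(\Omega,M,\beta)$ on $[t_*-d,t_*+d]$, where $\Omega d\ge11$. Let $F\in\mathcal L_{2R}$ satisfy the first inequality in (12) on this interval. We take $\Theta$ for $\phi_1=\phi_0-\Omega t$, take $O$ for $\chi$, and set

$$\Phi(\zeta)=\sigma(\zeta)e^{i\Omega\zeta}\,\Theta(\zeta)O(\zeta)F(\zeta),\qquad
\sigma(\zeta)=\operatorname{sinc}^2\frac{\Omega(\zeta-t_*)}{4}\;\operatorname{sinc}^{2m}\frac{\Omega(\zeta-t_*)}{4m}, \tag{15}$$

where $\operatorname{sinc}\lambda=\sin\lambda/\lambda$ and $m=\lfloor\Omega d/(4e)\rfloor\ge1$.

Since $|\operatorname{sinc}\lambda|\le e^{|\operatorname{Im}\lambda|}\min(1,1/|\lambda|)$, the function $\Phi$ decreases at least as $|\zeta|^{-2}$ in the closed upper half-plane. Cauchy's theorem and the Schwarz formula give

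$$\int_{-\infty}^{\infty}\Phi\,dt=0,\qquad \Phi(\lambda)=\frac1{\pi i}\int_{-\infty}^{\infty}\frac{\operatorname{Re}\Phi(t)}{t-\lambda}\,dt\quad(\operatorname{Im}\lambda>0). \tag{16}$$

On the real axis, $\sigma\ge0$ and $\int\sigma\,dt\le4\pi/\Omega$. For $|t-t_*|\le d$, we have $\Phi=\sigma|\Theta O|Fe^{i\phi}$, so that $\operatorname{Re}\Phi\le Ce^\beta\eta\,\sigma$. For $|t-t_*|>d$, we have $|\Phi|\le Ce^\beta R\sigma$, and the second factor of $\sigma$ is at most $e^{-2m}\le e^{2-\Omega d/6}$.

These bounds control the integral of the positive part of $\operatorname{Re}\Phi$. By the first relation in (16), the negative part has the same integral. Therefore,

$$\int|\operatorname{Re}\Phi|\,dt\le Ce^\beta\big(\eta+Re^{-\Omega d/6}\big)/\Omega .$$

We substitute this bound into the second relation in (16) at $\lambda=t_*+iy$, where $0<y\le1/\Omega$. At this point, $\sigma\ge1$, $|e^{i\Omega\lambda}|\ge1/e$, and $|\Theta O|\ge e^{-\beta}/C$. Thus, we have proved the following.

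**Statement 1.** *Let $F\in\mathcal L_{2R}$, $\eta\ge0$, and $\Omega d\ge11$. If $\phi$ beats with parameters $(\Omega,M,\beta)$ and $\operatorname{Re}(Fe^{i\phi})\le3\eta$ on $[t_*-d,t_*+d]$, then*

$$|F(t_*+iy)|\le Ce^{2\beta}\,\frac{\eta+Re^{-\Omega d/6}}{\Omega y},\qquad 0<y\le1/\Omega. \tag{17}$$

Note that the influence of the leakage strength decreases exponentially with the number of beats.

### *B. Exact Separation in the Absence of Noise*

Let us consider model (3) in the idealized case $\nu=0$, $I=(-\infty,T]$, and $X=Ae^{-i\phi}$. Let the oscillator phase be $\theta=\theta_0+\chi$, where $\theta_0$ is any Lipschitz function. Assume that the Hölder constant of $\chi$ (with exponent $1/3$) on $[t-1,t+1]$ is $o(|t|)$ as $t\to-\infty$.

The term $\theta_0$ covers any dynamics with a bounded instantaneous frequency, including a chaotic one. A Wiener process of any intensity almost surely satisfies the condition on $\chi$. Indeed, its Hölder constants on the intervals $[l-2,l+2]$ are identically distributed with a finite mean, so the Borel–Cantelli lemma applies.

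Suppose that a function $\hat c$ of form (4) satisfies $|z-\hat c|\le A$ on $I$, and choose $R$ so that $c,\hat c\in\mathcal L_R$. Then (12) holds with $\eta=0$. On $[t_*-1,t_*+1]$, the derivative of $\phi_0=\theta_0-\psi$ differs from $\varepsilon|t_*|$ by a bounded quantity as $t_*\to-\infty$. Hence, for all $t_*$ below some negative $t_1$, Statement 1 applies with $d=1$, $\Omega=\varepsilon|t_*|/4$, $M=5$, and $\beta=o(|t_*|)$. It gives

$$\Big|F\Big(t_*+\frac{4i}{\varepsilon|t_*|}\Big)\Big|\le CR\exp\Big(-\frac{\varepsilon|t_*|}{24}+o(|t_*|)\Big). \tag{18}$$

Consider the domain lying above the curve in (18) and to the left of the line $\operatorname{Re}\zeta=t_1$. The function $F(\zeta)e^{-\varepsilon\zeta/25}$ is bounded on its boundary and grows at most exponentially inside it. Since the domain is contained in a quadrant, the Phragmén–Lindelöf theorem shows that this function is bounded throughout. In particular, $|F(t+i)|$ decreases exponentially as $t\to-\infty$.

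However, a nonzero bounded analytic function in the upper half-plane satisfies $\int\ln|F(t+i)|\,(1+t^2)^{-1}dt>-\infty$ [16, Ch. II]. Therefore, $F\equiv0$.

**Statement 2.** *Under the assumptions of this subsection, the true leaking signal is the unique minimizer of $\sup_I|z-\hat c|$ over all functions (4) with finite $\|g\|$, and the minimum equals $A$. Thus, the record determines $A$, $c(t)$, and $\phi(t)$ modulo $2\pi$ at all times $t\le T$, including the synchronization region.*

### *C. Accuracy in the Synchronization Region for a Finite Noisy Record*

Let us now consider a finite record with $\eta>0$ that contains an interval of beats $B$ and a later interval of synchronization $S$. We choose the origin and the unit of time so that

$$S=[-1,1],\qquad B=[-a,-b],\qquad I=[T_0,T_1],\qquad T_0\le-a<-b<-1,\quad T_1>1 .$$

In addition to (4) and (5), we assume the following:

(i) $X=Ae^{-i\phi}$ on $B\cup S$;

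(ii) $\phi$ beats with parameters $(\Omega,M,\beta)$ on $B$ and is $\beta$-regular on $S$;

(iii) $\Omega(a-b)\ge50L^2$, where $L=\ln(eR/\eta)$.

Nothing is assumed about the phase elsewhere, and problems (9) and (10) do not require knowledge of $B$ or $S$. The support of window $k$ lies in $(-1,1)$. In this subsection, constants $C$ depend only on $a$, $b$, $M$, $\beta$, and $k$.

For real $p$ with $|p|>1$, define

$$U_p(\zeta)=\frac1\pi\arccos\frac{p\zeta-1}{p-\zeta}. \tag{19}$$

The fractional linear map in (19) preserves the upper half-plane, fixes $\pm1$, and sends $p$ to infinity. Hence, $U_p$ is analytic in the plane cut along $(-\infty,-1]$ and $[1,\infty)$ and is real on $S$. Its real part equals 1 on the part of the cuts that runs to the right from $p$ to $-1$ (through infinity if $p>1$) and equals 0 on the rest of the cuts.

Let $N$ be the unobserved part of the time axis, and set

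$$H_B=U_{-a}-U_{-b},\qquad H_N=U_{T_1}-U_{T_0},\qquad \alpha_B=\operatorname{Re}H_B,\qquad \alpha_N=\operatorname{Re}H_N. \tag{20}$$

The functions $\alpha_B$ and $\alpha_N$ are the harmonic measures of $B$ and $N$ in the cut plane. They lie between 0 and 1 and are positive inside $S$. With $n=\ln(A/\eta)$ and $n'=\ln(R/A)$, so that $L=1+n+n'$, we introduce

$$\mathcal E(\zeta)=Ae^{-n\alpha_B+n'\alpha_N}=A\Big(\frac\eta A\Big)^{\alpha_B(\zeta)}\Big(\frac RA\Big)^{\alpha_N(\zeta)},\qquad \mathcal E_k=\max_{|t-t_0|\le s}\mathcal E(t). \tag{21}$$

Note that $\eta\le\mathcal E\le R$. We show in four steps that $\mathcal E_k$ bounds the error.

First, we use the beats. Set $d=11L/\Omega$. By (iii), $4d<a-b$ and $Ld\le C$. Let $B_1=[-a+d,-b-d]$ and $B_2=[-a+2d,-b-2d]$, and define $H_{B_2}$ and $\alpha_{B_2}$ by analogy with (20). Since $Re^{-\Omega d/6}\le\eta$, Statement 1 gives

$$|F(t+i/\Omega)|\le C\eta,\qquad t\in B_1. \tag{22}$$

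Second, we construct a weight in the manner of Carleman's quenching function, with the additional property that its argument on $S$ equals $\phi$. Let $O$ be the function that corresponds to the regular phase on $S$, and set

$$P(\zeta)=\frac{O(\zeta)\exp\big(nH_{B_2}(\zeta)-n'H_N(\zeta)\big)}{\big(1+\sqrt{1-\zeta^2}\big)^2},\qquad \Psi=PF. \tag{23}$$

The root has a nonnegative real part, so the modulus of the denominator is at least $(1+|\zeta|^2)/2$.

Let contour $\Gamma$ be the real axis with segment $B_1$ replaced by the other three sides of the rectangle of height $1/\Omega$ built on it. Then

$$|\Psi(\zeta)|\le\frac{CA}{1+|\zeta|^2},\qquad \zeta\in\Gamma\setminus S. \tag{24}$$

To verify (24), note that $|F|e^{-n'\alpha_N}$ is at most $5A$ on $I$ and at most $2Re^{-n'}=2A$ on $N$. By the maximum principle for bounded analytic functions, it is at most $5A$ in the whole half-plane. The parts of $\Gamma\setminus S$ are now treated separately.

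- On the parts lying on the real axis, $\alpha_{B_2}=0$.
- On the upper side of the rectangle, $e^{n\alpha_{B_2}}\le A/\eta$, and (22) applies.
- The foot of each vertical side is the center of a half-disk of radius $d$ on whose diameter $\alpha_{B_2}$ vanishes. Comparison with the harmonic measure of the semicircle gives $\alpha_{B_2}\le(4/\pi)\arctan(y/d)\le2/(\Omega d)$ on this side. Hence, $n\alpha_{B_2}\le1$.

Third, we use the constancy of the amplitude on $S$. There, (12) gives $\operatorname{Re}\Psi=|P|\operatorname{Re}(Fe^{i\phi})\le3\eta e^{\beta+n}\le CA$. The function $\Psi$ is bounded, decreases as $|\zeta|^{-2}$, and is continuous up to $\Gamma$ except at finitely many points. Therefore, $\int_\Gamma\Psi\,d\zeta=0$, and (24) yields $|\int_S\operatorname{Re}\Psi\,dt|\le CA$. Together with the upper bound for $\operatorname{Re}\Psi$, this gives

$$\int_S|\operatorname{Re}\Psi|\,dt\le CA. \tag{25}$$

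Let $\lambda=t+iy$, where $|t-t_0|\le s$ and $0<y\le1/L$. The points $\lambda$ and $\bar\lambda$ lie on opposite sides of $\Gamma$, at a distance of at least $y/C$ from it. By Cauchy's formula,

$$2\pi i\,\Psi(\lambda)=\int_\Gamma\frac{\Psi\,d\zeta}{\zeta-\lambda}+\overline{\int_\Gamma\frac{\Psi\,d\zeta}{\zeta-\bar\lambda}},$$

because the second integral is zero. The contribution of $S$ to the right-hand side is $\int_S2\operatorname{Re}\Psi(p)\,dp/(p-\lambda)$. Hence, (24) and (25) give $|\Psi(\lambda)|\le CA/y$.

The functions $\alpha_{B_2}$ and $\alpha_N$ are harmonic and bounded by 1 in the cut plane, so their gradients are at most $C$ at the points considered. Moreover, $|\alpha_B(t)-\alpha_{B_2}(t)|\le Cd$, since $U_p(t)$ is smooth in $p$. Because $Ly\le1$ and $Ld\le C$, we obtain

$$|P(t+iy)|\ge\frac{A}{C\mathcal E_k},\qquad |F(t+iy)|\le\frac{C\mathcal E_k}{y}. \tag{26}$$

The first inequality holds for $y=0$ as well.

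Fourth, we return to the real axis. Let $G(y)=\int k(t)F(t+iy)\,dt$. Integration by parts gives $G'=-i\int k'(t)F(t+iy)\,dt$ and $G''=-\int k''(t)F(t+iy)\,dt$. By (26), each of $|G|$, $|G'|$, and $|G''|$ is at most $C\mathcal E_k/y$. The Taylor formula

$$W[F]=G(0)=G(y_0)-y_0G'(y_0)+\int_0^{y_0}yG''(y)\,dy$$

with $y_0=1/L$ now yields $|W[F]|\le CL\mathcal E_k$.

In addition, (25) and (26) give $\int k\,|\operatorname{Re}(Fe^{i\phi})|\,dt\le C\mathcal E_k$. The second inequality in (12) then shows that $\int k|F|^2dt\le CA\mathcal E_k$.

Finally, $\hat X-X=F+\nu$ with $|\nu|\le\eta\le\mathcal E_k$, and all functions taking part in (10) are admissible. We arrive at the main result.

**Statement 3.** *Under conditions (4), (5), and (i)–(iii), every admissible $\hat c$ satisfies*

$$\big|W[\hat X]-W[X]\big|\le CL\,\mathcal E_k,\qquad \int k\,|\hat X-X|^2dt\le CA\,\mathcal E_k. \tag{27}$$

*The test quantity satisfies*

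$$\rho-CL\,\mathcal E_k/A\le\rho_*\le\rho. \tag{28}$$

*The constants do not depend on the leakage filter, $\Omega$, $\eta$, $A$, or $R$.*

Thus, the error decreases as $\eta^{\alpha_B}$, up to a logarithm. The leakage strength enters, apart from logarithms, with the exponent $\alpha_N$, which tends to zero as the record is extended in both directions.

### *D. Limit of Accuracy for an Arbitrary Method*

Let us show that the exponents in (21) cannot be improved. We keep the setting of Section 3C, with $M\ge2$ and $\beta>0$, and allow the constants to depend also on $I$. We assume that $\mathcal E\le A$ on $S$. This is true for all sufficiently small $\eta$, since $\alpha_B$ and $\alpha_N$ are both comparable to $\sqrt{1-t^2}$ on $S$.

For a small constant $\delta>0$, set

$$f=\frac{\delta A}{L}\,D\,e^{-nH_B+n'H_N},\qquad
D(\zeta)=\frac{(1-\zeta^2)(\zeta+a)(\zeta+b)(\zeta-T_0)(\zeta-T_1)}{\big(1+\sqrt{1-\zeta^2}\big)^8}. \tag{29}$$

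Differentiation of (19) gives $|U_p'|=\sqrt{p^2-1}\big/\big(\pi|\zeta-p|\,|1-\zeta^2|^{1/2}\big)$. The zeros of $D$ cancel these singularities, and the factor $1/L$ compensates for $n$ and $n'$. Therefore, in the upper half-plane,

$$|f|+|f'|\le\frac{C\delta\,\mathcal E(\zeta)}{1+|\zeta|^2}. \tag{30}$$

Since $\mathcal E\le R$, both $f$ and $f'$ belong to the Hardy space $H^2$, with norms of at most $C\delta R$. By the Paley–Wiener theorem, $f=\int_0^\infty e^{iq\zeta}g(q)\,dq$ with $\|(1+q)g\|_2\le C\delta R$. The Cauchy–Schwarz inequality gives $\|g\|_1\le C\delta R$.

Consequently, for a small $\delta$, we have $f\in\mathcal L_R$, $|f|\le\eta$ on $B$, and $|f|\le A/2$ on $I$. On $S$, the function $f$ is real and $|f'|\le C\delta A$.

Consider two systems, labeled $+$ and $-$, with leaking signals $c_\pm=\mp if$ and

$$\begin{aligned}
X_\pm&=Ae^{-2i\Omega t},&\nu_\pm&=\pm if&&\text{on }B,\\
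X_\pm&=e_f\sqrt{A^2-|f|^2}\pm if,&\nu_\pm&=0&&\text{on }I\setminus B.
\end{aligned} \tag{31}$$

Here, $e_f=1$ on $S$ and at the zeros of $f$, and $e_f=f/|f|$ elsewhere. The ratio $f/e_f$ is real, so $|X_\pm|=A$ throughout the record.

The phase differences beat on $B$. On $S$, they equal $\mp\arcsin(f/A)$ and are $\beta$-regular if $\delta$ is small. Thus, both systems satisfy the assumptions of Statement 3, and they produce the same record $z$.

On the other hand, $W[X_+]-W[X_-]=2i\int kf\,dt$. On the support of $k$, the function $D$ has a constant sign and $|D|\ge1/C$. The Lipschitz constant of $\ln\mathcal E$ there is at most $CL$, so $\mathcal E\ge\mathcal E_k/C$ on a subinterval of length $s/L$. By (7), the integral of $k$ over any such subinterval is at least $1/(CL^4)$. Hence, $|W[X_+]-W[X_-]|\ge\mathcal E_k/(CL^5)$.

**Statement 4.** *If $\mathcal E\le A$ on $S$, then any method of estimating $W[X]$ from record $z$ has an error of at least $\mathcal E_k/(CL^5)$ for some system that satisfies the assumptions of Statement 3.*

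Therefore, method (9) has the best possible worst-case accuracy, up to a power of the logarithm $L$.

## 4. RESULTS FOR AN OSCILLATOR DESCRIBED BY THE ADLER EQUATION

Let us apply these results to the weak-force approximation from which the phase criterion of [2, 3] was derived. If time is counted from the moment when the frequency of the force equals the autonomous frequency, the Adler equation [22] reads $\dot\phi=-\varepsilon t-\kappa\sin\phi$. In terms of $\tau=\varepsilon t/\kappa$, it becomes

$$\frac{d\phi}{d\tau}=-\Lambda(\tau+\sin\phi),\qquad \Lambda=\kappa^2/\varepsilon. \tag{32}$$

The synchronization region is $|\tau|<1$, and a slow sweep corresponds to large $\Lambda$.

We begin by verifying condition (ii). On any interval $[-a,-b]$ with $b>1$, we have $\Lambda(b-1)\le d\phi/d\tau\le\Lambda(a+1)$. Hence, the phase beats with $\Omega=\Lambda(b-1)/2$, $M=2(a+1)/(b-1)$, and $\chi=0$.

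Fix $0<r<r_1<r_2<1$. We call the oscillator *captured* if $|\phi(-r_1)|\le\arcsin r_2$ modulo $2\pi$. This range contains the stable equilibrium $\arcsin r_1$. While $|\tau|\le r_2$, the right-hand side of (32) is directed inward at both ends of the range. Therefore, $\cos\phi\ge\vartheta=\sqrt{1-r_2^2}$ on $[-r_1,r]$.

The derivative $v=d\phi/d\tau$ obeys $dv/d\tau=-\Lambda(1+v\cos\phi)$, and $|v(-r_1)|\le2\Lambda$. It follows that

$$|v(\tau)|\le\vartheta^{-1}+2\Lambda e^{-\Lambda\vartheta(r_1-r)},\qquad |\tau|\le r. \tag{33}$$

This bound is uniform in $\Lambda$, so $\phi$ is $\beta$-regular on $[-r,r]$ with $\beta$ independent of $\Lambda$. Furthermore, $\sin\phi=-\tau-v/\Lambda$. Thus, to within a term of order $A/\Lambda$,

$$X(\tau)=A\big(\sqrt{1-\tau^2}+i\tau\big). \tag{34}$$

Formula (34) describes the monotonic change of phase by $\pi$ that is used as the criterion in [2, 3]. However, the Weber–Schafheitlin integrals [23, Sec. 13.42] give

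$$A\int_0^\infty e^{iq\tau}\,\frac{J_1(q)}{q}\,dq=A\big(\sqrt{1-\tau^2}+i\tau\big),\qquad |\tau|\le1, \tag{35}$$

where $J_1$ is the Bessel function. Since $J_1(q)/q$ is absolutely integrable, (35) is a leaking signal of form (4) with $R$ of order $A$.

Let this signal be added to that of an uncoupled oscillator, for which $\phi=\mathrm{const}-\Lambda\tau^2/2$. Integration by parts and the boundedness of the Fresnel integral show that this oscillator has $\rho\le C\Lambda^{-1/2}$. Hence, in each fixed window inside $(-r,r)$, the coefficient $W[z]$ of the sum differs from that of a captured oscillator without leakage by at most $CA\Lambda^{-1/2}$. For a slow sweep, filtered leakage thus imitates both the phase and the amplitude of synchronous oscillations on the time scale of the force, and the phase criterion gives a false alarm.

Test (10) distinguishes these cases. Take a window within $|\tau|\le1/2$, take $r>1/2$, and set the threshold to $1/2$. For the uncoupled oscillator, (11) gives $\rho_*\le C\Lambda^{-1/2}$. For the captured oscillator, (28) and (34) give

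$$\rho_*\ge\frac{\sqrt3}{2}-\frac C\Lambda-\frac{CL\mathcal E_k}{A}.$$

Fix a noise bound $\eta$ so small that the last term is below $1/4$. This choice does not depend on $\Lambda$. Then, for all sufficiently slow sweeps, the decision is correct in both cases for every leakage in $\mathcal L_R$.

Finally, let us evaluate the exponent. We rescale $[-r,r]$ to $[-1,1]$ and let $r\to1$, $b\to1$, and $a,-T_0,T_1\to\infty$. By (19) and (20), $\alpha_N\to0$ and $\alpha_B$ tends to

$$\alpha(\tau)=\frac1\pi\arccos\tau \tag{36}$$

uniformly on any window $|\tau-\tau_0|\le s$ inside $(-1,1)$. Therefore, for each $\gamma>0$, one can choose $r$ and the range of the sweep so that a captured oscillator is recovered with the error

$$\frac{|W[\hat X]-W[X]|}{A}\le CL\Big(\frac\eta A\Big)^{\alpha(\tau_0+s)-\gamma}\Big(\frac RA\Big)^{\gamma} \tag{37}$$

whenever $\Lambda\ge CL^2$. Here, $C$ depends on $\gamma$, the window, $r_1$, and $r_2$.

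Exponent (36) equals 1 at the entrance to the synchronization region, $1/2$ at its center, and 0 at its exit. The guarantee is thus strongest in the half of the region that the sweep reaches first.

## CONCLUSIONS

A single linear sweep is sufficient to separate a self-oscillator of constant amplitude from a signal that leaks through an arbitrary stable causal linear filter. The criterion of [2, 3] is qualitative and assumes undistorted leakage. The proposed method recovers the true phase difference itself, also when synchronization and strong filtered leakage occur together, and needs neither harmonics of the oscillator nor a model of its coupling. The recovery is exact for a noise-free semi-infinite record. For a finite noisy record, its error is given by (21) and (27) and is optimal up to logarithmic factors.

The analysis assumes that the leakage path is linear and time-invariant. Variations of the amplitude are counted as noise, so the bounds are informative mainly for a weak force. The constants have not been optimized. Optimality refers to bounded noise and unknown phase dynamics, and a known equation of motion may allow higher accuracy. The method has not yet been tested on numerical or experimental data.
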